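# A short proof of the exponential decay law for resonances in non-relativistic QED and the Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abou Salem, Faupin, Fröhlich and Sigal proved that the survival amplitude of an excited atomic state coupled to a massless field is $e^{-it\lambda_{j,g}}+O(g^\alpha)$, uniformly in $t\ge0$. Here $\lambda_{j,g}$ is the resonance, $\alpha=\frac{2+4\mu}{5+2\mu}$ for the Nelson model, and $\alpha=\frac23$ for QED. We give one short proof for both models, by completing a square in the dilated Hamiltonian. It uses no infrared cutoff, Feshbach map, renormalization group estimate or contour deformation. It also improves the errors to $O(g^2\log(1/g))$ and $O(g)$, respectively.

## 1. The result

### Setting

We use the setting of [1]. The Hilbert space is $\mathcal H=L^2(\mathbb R^{3N})\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space with vacuum $\Omega$. Put
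$$H_p=\sum_{\ell=1}^N\frac{p_\ell^2}{2m_\ell}+V,\qquad H_f=\int\omega\,a^*(k)a(k)\,dk,\qquad \omega=|k|,\qquad H_0=H_p+H_f .$$
The Nelson Hamiltonian, with parameter $\mu>0$, is
$$H_g=H_0+g\sum_\ell\int\chi(k)\,\omega^{\mu-1/2}\big(e^{-ik\cdot x_\ell}a^*(k)+\text{h.c.}\big)\,dk .$$
The QED Hamiltonian is
$$H_g=\sum_\ell\frac{(p_\ell+gA(x_\ell))^2}{2m_\ell}+V+H_f,\qquad A(x)=\int\frac{\chi(k)}{(2\pi)^3\sqrt{2\omega}}\big(\epsilon(k)e^{ik\cdot x}a(k)+\text{h.c.}\big)\,dk .$$
For QED we put $\mu=0$, and $\int dk$ includes the sum over two transverse polarizations $\epsilon(k)=\epsilon(k/|k|)$.

The operator $H_p$ is self-adjoint on $H^2$ and has discrete eigenvalues $\lambda_0<\lambda_1<\cdots$ below its essential spectrum. Fix a non-degenerate excited eigenvalue $\lambda_j$ with normalized eigenvector $\psi$, and let $\Psi=\psi\otimes\Omega$. Write $H_g=H_0+gW+g^2W_2$, and set
$$c=\langle\Psi,W_2\Psi\rangle,\qquad Z=\lim_{y\downarrow0}\langle W\Psi,(H_0-\lambda_j-iy)^{-1}W\Psi\rangle,\qquad \lambda_*=\lambda_j+g^2(c-Z).$$
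The limit exists by (8) below. The assumptions are those of [1].

* **(A)** $\theta\mapsto V(e^\theta x)(1-\Delta)^{-1}$ extends analytically to a disc $|\theta|<\theta_0$.
* **(B)** $\theta\mapsto\chi(e^{-\theta}k)$ extends analytically to this disc. As usual, the ultraviolet cutoff is bounded and decays sufficiently fast. The bound $|\chi(e^{-\theta}k)|\le C(1+\omega)^{-\mu-2}$ is enough.
* **(C)** Fermi's Golden Rule holds: $\operatorname{Im}Z>0$.

A subscript $\theta$ denotes the analytically continued dilation $x\to e^\theta x$, $k\to e^{-\theta}k$. Theorem 1.1 of [1] takes the resonance $\lambda_{j,g}$ as given. It is, by definition, the $\theta$-independent eigenvalue of $H_{g,\theta}$ that emerges from $\lambda_j$. We use nothing about it beyond this definition:

* **(R)** $\lambda_{j,g}\to\lambda_j$ as $g\to0$. For each fixed $\theta$ in the disc with $\operatorname{Im}\theta>0$, and all small $g$, the number $\lambda_{j,g}$ is an eigenvalue of $H_{g,\theta}$.

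Put
$$\beta=2,\quad \tau(g)=g^2\log(1/g)\quad\text{(Nelson)};\qquad\qquad \beta=1,\quad\tau(g)=g\quad\text{(QED)}.$$

**Theorem.** *Assume (A)–(C). The following hold for all sufficiently small $g>0$.*

**(a)** *Let $\nu$ be the spectral measure of $H_g$ in the state $\Psi$. Let $\nu_*$ be the Cauchy distribution with density $\pi^{-1}\operatorname{Im}(\lambda_*-x)^{-1}$. Then $\|\nu-\nu_*\|_{\rm TV}\le C\tau(g)$.*

**(b)** *Any $\lambda_{j,g}$ as in (R) satisfies $|\lambda_{j,g}-\lambda_*|\le Cg^{2+\beta}$.*

**(c)** *For such $\lambda_{j,g}$,*
$$\sup_{t\ge0}\big|\langle\Psi,e^{-itH_g}\Psi\rangle-e^{-it\lambda_{j,g}}\big|\le C\tau(g).$$

Since $\frac{2+4\mu}{5+2\mu}<2$ and $\frac23<1$, part (c) implies [1, Theorem 1.1] for both models and every $\mu>0$. Part (a) does not use (R). It gives the same decay law with the explicit number $\lambda_*$, without assuming that a resonance exists. We do not treat the separate result of [1] on poles of the continued resolvent.

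### Previous results

Bach, Fröhlich and Sigal [3] proved an upper bound on the lifetime. Mück [9] obtained smaller remainders for modified initial states. Resonances are constructed in [2, 11, 4].

For the state $\Psi$, the best uniform decay laws that I know of in these models are the following two.

* Hasler, Herbst and Huber [6] treat QED, allowing spin and degeneracy. They use the second-order energy in the exponent and obtain an error $O(g^\varepsilon)$ for $\varepsilon<1/3$. Their proof rests on the Feshbach analysis of [2, 3] and a contour deformation.
* Abou Salem, Faupin, Fröhlich and Sigal [1] obtain the exponents quoted in the abstract. They introduce an infrared cutoff, analyse the cutoff operator with a Feshbach map, expand in the soft interaction, and deform contours using almost analytic extensions. Their exponents need a further renormalization group analysis, which compares the resonances with and without cutoff. QED needs additional commutator estimates with exponential weights.

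### What is new

The proof is new, as are the smaller errors. The proof rests on the identity
$$D+gW^++gW^-=(1+gW^-D^{-1})\,D\,(1+gD^{-1}W^+)-g^2W^-D^{-1}W^+,$$
where $W^+$ and $W^-$ are the creation and annihilation parts of the interaction. Lampart and Schmidt [8] used this identity for the ultraviolet problem in massive models.

We apply it to the infrared problem, with the second-order level shift included in $D$. The outer factors are then invertible and drop out of vacuum matrix elements. What remains is small by a single normal ordering.

The last step, comparison with a Cauchy distribution, is classical; see [5] for a recent use. Controlling the tails by the total mass is a form of an argument of Hunziker [7].

## 2. Preliminaries

Adding a constant to $V$, we may assume $H_p\ge1$. Put $\Lambda_s=(H_p+s)^{1/2}$ and $\Lambda=\Lambda_0$. Let $\mathcal Q=\operatorname{Dom}(H_0^{1/2})$, so that $\mathcal Q\subset\mathcal H\subset\mathcal Q^*$. We decrease $\theta_0$ when necessary. Constants never depend on $g$ or on the spectral parameter $z$.

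### Field estimates

Normal ordering gives
$$H_{g,\theta}=H_{p,\theta}+e^{-\theta}H_f+g(W^++W^-)+g^2(c+S),$$
$$W^+=\int G^+(k)a^*(k)\,dk,\qquad W^-=\int G^-(k)a(k)\,dk .$$
For Nelson, $c=0$ and $S=0$. For QED, $S=\sum_\ell(2m_\ell)^{-1}{:}A_\theta(x_\ell)^2{:}$. The normal-ordering constant is analytic in $\theta$ and equals $c$ for real $\theta$, hence for all $\theta$. Since $\epsilon(k)\cdot p_\ell$ commutes with $e^{ik\cdot x_\ell}$, in both models
$$\|G^-(k)\Lambda^{-1}\|,\ \|\Lambda^{-1}G^+(k)\|\le\kappa(k):=C\omega^{\mu-1/2}(1+\omega)^{-\mu-2}.\tag{1}$$

We use the pull-through formula $a(k)\varphi(H_f)=\varphi(H_f+\omega)a(k)$.

Suppose $m(0)=0$ and $m(s)/s$ is positive and nondecreasing for $s>0$. Then $\sum m(\omega_i)\le m(\sum\omega_i)$, so $\int m(\omega)\|a(k)f\|^2dk\le\|m(H_f)^{1/2}f\|^2$. By Cauchy–Schwarz, for $v\ge0$,
$$\int v(k)\|a(k)f\|\,dk\le\Big(\int\frac{v^2}{m(\omega)}\,dk\Big)^{1/2}\|m(H_f)^{1/2}f\|.\tag{2}$$
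Pull-through also gives $\|(H_f+1)^{-1/2}a(k)f\|\le(1+\omega)^{1/2}\|a(k)(H_f+1)^{-1/2}f\|$. With (1) and (2), this yields
$$\|(H_f+1)^{-1/2}W^-f\|\le\Big(\int\kappa^2\,\frac{1+\omega}{m(\omega)}\,dk\Big)^{1/2}\Big\|\Big(\frac{m(H_f)}{H_f+1}\Big)^{1/2}\Lambda f\Big\|.\tag{3}$$
The same bound holds with $(W^+)^*$ in place of $W^-$.

The annihilation part of $A_\theta$ is bounded by $CH_f^{1/2}$, and its creation part by $C(H_f+1)^{1/2}$. Every term of $S$ has a creation operator on the left or an annihilation operator on the right. Hence
$$|\langle h,Sf\rangle|\le C\|H_f^{1/2}h\|\,\|(H_f+1)^{1/2}f\|+C\|(H_f+1)^{1/2}h\|\,\|H_f^{1/2}f\|.\tag{4}$$

### The particle resolvent

By (A), $\|(H_{p,\theta}-H_p)H_p^{-1}\|\le C|\theta|$. Taking adjoints and interpolating gives $\|\Lambda^{-1}(H_{p,\theta}-H_p)\Lambda^{-1}\|\le C|\theta|$. Together with (3) for $m(s)=s$ and (4), this shows that $H_{g,\theta}:\mathcal Q\to\mathcal Q^*$ is bounded and analytic in $\theta$. It also gives an $s_0$ such that
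$$\|\Lambda_s^{-1}(H_{p,\theta}+B+e^{-\theta}s-z)\Lambda_s^{-1}-1\|\le C|\theta|+C/s\le\tfrac12\tag{5}$$
whenever $s\ge s_0$, $\|B\|\le1$, $|z-\lambda_j|\le1$ and $|\theta|<\theta_0$.

We need the standard Aguilar–Combes facts about $H_p$ alone (cf. [10, §XIII.10]):

**(P)** For some $d>0$ and all $|\theta|<\theta_0$, the spectrum of $H_{p,\theta}$ in $\{\operatorname{Re}\zeta\le\lambda_j+d\}$ is $\{\lambda_0,\dots,\lambda_j\}$. The eigenvalue $\lambda_j$ is algebraically simple. Its right and left eigenvectors are $\psi_\theta$ and $\psi_{\bar\theta}$, and $\langle\psi_{\bar\theta},\psi_\theta\rangle=1$.

Indeed, for small $\theta$ a Neumann series confines this part of the spectrum to small discs about $\lambda_0,\dots,\lambda_j$. Analytic perturbation theory applies in these discs, and the eigenvalues are constant because they are constant for real $\theta$.

From now on, fix $\theta=i\vartheta$ with $0<\vartheta<\theta_0$.

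**Lemma 1.** *There is $0<\delta\le\min(d,\frac12)$ with the following property. If $B$ is a bounded particle operator of sufficiently small norm, then $K=H_{p,\theta}+B$ has an eigenvalue*
$$\lambda(B)=\lambda_j+\langle\psi_{\bar\theta},B\psi_\theta\rangle+O(\|B\|^2)$$
*with eigenvector $\psi_\theta+O(\|B\|)$. For $s\ge0$ and $|z-\lambda_j|\le\delta$,*
$$\|\Lambda_s(K+e^{-\theta}s-z)^{-1}\Lambda_s\|\le C\Big(1+\frac1{|\lambda(B)+e^{-\theta}s-z|}\Big).\tag{6}$$

*Proof.* The first assertion is perturbation theory for a simple isolated eigenvalue. For $s\ge s_0$, (6) follows from (5).

Let $T$ be the closed $\delta$-neighbourhood of the segment $\{\lambda_j-e^{-\theta}s:0\le s\le s_0\}$. By (P), for small $\delta$ it meets the spectrum of $H_{p,\theta}$ only at $\lambda_j$. For small $B$, it therefore meets the spectrum of $K$ only at the simple eigenvalue $\lambda(B)$.

Thus $(\lambda(B)-\zeta)\Lambda(K-\zeta)^{-1}\Lambda$ is analytic in $\zeta\in T$. (It is a bounded operator by interpolation, since $K$ and $K^*$ have domain $H^2$.) It is bounded on $\partial T$ uniformly in $B$, and hence on $T$ by the maximum principle. This proves (6) for $s\le s_0$. ∎

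### The Combes formula

Let $\operatorname{Im}z>0$, $|z-\lambda_j|\le\delta$ and $\theta'\in[0,\theta]$. The points $z-e^{-\theta'}s$, $s\ge0$, are non-real and have real part at most $\lambda_j+d$. By (P) and (5), $H_{0,\theta'}-z:\mathcal Q\to\mathcal Q^*$ is invertible. Matrix elements of its inverse between dilated vectors are analytic in $\theta'$ near $[0,\theta]$. They are constant for real $\theta'$, and so they are constant.

Apply this to $W\Psi$ with $z=\lambda_j+iy$. Define
$$R_0(s)=(H_{p,\theta}+e^{-\theta}s-\lambda_j)^{-1},\qquad M=\int G^-(k)R_0(\omega)G^+(k)\,dk.\tag{7}$$
By (1) and (6), the integrand has norm at most $C\kappa^2(1+1/\omega)$, also when $\lambda_j$ is replaced by $\lambda_j+iy$. So $M$ is a bounded particle operator, and dominated convergence gives
$$Z=\langle\psi_{\bar\theta},M\psi_\theta\rangle.\tag{8}$$

By compactness, $H_{g,\theta'}-z$ is also invertible for all $\theta'\in[0,\theta]$ if $g$ is small and $|z-\lambda_j-i\delta/2|\le\delta/4$. For these $z$, the same argument gives
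$$\langle\Psi,(H_g-z)^{-1}\Psi\rangle=F(z):=\langle\Psi_{\bar\theta},(H_{g,\theta}-z)^{-1}\Psi_\theta\rangle.\tag{9}$$

## 3. Completing the square

Fix $0<\eta<\vartheta$, and put
$$\Gamma_\vartheta=\{\lambda_*+te^{-i\phi}:t>0,\ |\phi-\vartheta|<\eta\},\qquad r=|z-\lambda_*|.$$

**Proposition 2.** *There is a constant $b_1$ such that, for small $g$, the operator $H_{g,\theta}-z:\mathcal Q\to\mathcal Q^*$ is invertible whenever*
$$|z-\lambda_j|\le\delta,\qquad z\notin\Gamma_\vartheta,\qquad r\ge b_1g^{2+\beta}.$$
*If in addition $r\ge g^2\operatorname{Im}Z$, then*
$$\Big|F(z)-\frac1{\lambda_*-z}\Big|\le Cg^2r^{\beta/2-2}.\tag{10}$$

*Proof.* Put
$$K=H_{p,\theta}+g^2(c-M),\qquad R(s)=(K+e^{-\theta}s-z)^{-1}.$$
By Lemma 1 and (8), $K$ has the eigenvalue $\lambda'=\lambda_*+O(g^4)$. Since $z\notin\Gamma_\vartheta$,
$$|\lambda_*+e^{-\theta}s-z|\ge(s+r)\sin(\eta/2)\qquad(s\ge0).$$
As $r\ge b_1g^4$, half this lower bound holds with $\lambda'$ in place of $\lambda_*$, once $b_1\ge1$ is large. Thus (6) gives
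$$\|\Lambda_sR(s)\Lambda_s\|\le Cu(s),\qquad u(s):=\frac{s+1}{s+r},\tag{11}$$
with $C$ independent of $b_1$. The function $u$ is decreasing because $r<1$. By (11), $D=K+e^{-\theta}H_f-z:\mathcal Q\to\mathcal Q^*$ has the bounded inverse $R=R(H_f)$.

Expanding the product verifies the identity
$$\boxed{\,H_{g,\theta}-z=(1+Y)\,D\,(1+X)-E\,}\tag{12}$$
where
$$X=gRW^+,\qquad Y=gW^-R,\qquad E=g^2(W^-RW^+-M-S).$$

We estimate these operators in the norms
$$\|f\|_\pm=\|(H_f+\rho)^{\pm1/2}f\|,\qquad\rho=r+bg^2 .$$
The constant $b\ge1$ is chosen in Step 1, and $\rho\le1$ for small $g$. The corresponding spaces satisfy $\mathcal Q\subset\mathcal H_+\subset\mathcal H\subset\mathcal H_-\subset\mathcal Q^*$. By (3) with $m(s)=s$ and duality, $Y:\mathcal Q^*\to\mathcal H_-$ and $X:\mathcal H_+\to\mathcal Q$ are bounded. By (11), $\|R(s)\|\le C/(s+r)$, so
$$\|R\|_{-\to+}\le C\rho/r.\tag{13}$$

The infrared behaviour enters only through the integral
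$$L=\int\kappa^2\,\frac{1+\omega}{\omega}\,u(\omega)\,dk .$$
By (1), $L\le C$ for Nelson and $L\le C\log(2/r)\le Cr^{-1/4}$ for QED. Since $g^4\le r\le1$, we have $\rho\le(1+b)r^{1/2}$. Hence in both models
$$g^2L\le Cg,\qquad L\le C_b\,\rho^{\beta/2-1}.\tag{14}$$

**Step 1: $\|X\|_{+\to+}\le\frac12$ and $\|Y\|_{-\to-}\le\frac12$.**

Use (3) with $m(s)=s(s+r)/(s+\rho)$. This is allowed because $r\le\rho$. By (14), for $g$ small depending on $b$,
$$\int\kappa^2\,\frac{1+\omega}{m(\omega)}\,dk=\int\kappa^2\,\frac{1+\omega}\omega\Big(1+\frac{bg^2}{\omega+r}\Big)dk\le C+bg^2L\le C+1 .$$
We have $s+\rho\ge\rho(s+1)$, and (11) gives $\|\Lambda R(s)\|\le C(s+1)^{1/2}/(s+r)$. Therefore
$$\|Y\|_{-\to-}\le\frac{Cg}{\sqrt\rho}\,\sup_{s\ge0}\Big(\frac{m(s)(s+\rho)}{s+1}\Big)^{1/2}\|\Lambda R(s)\|
\le\frac{Cg}{\sqrt\rho}\,\sup_{s\ge0}\Big(\frac s{s+r}\Big)^{1/2}\le\frac C{\sqrt b}.$$
The same estimate applies to $X^*=g(W^+)^*R^*$, and $\|X\|_{+\to+}=\|X^*\|_{-\to-}$. The constant $C$ does not depend on $b$. Fix $b$ so that $C/\sqrt b\le\frac12$.

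**Step 2: $\|E\|_{+\to-}\le Cg^2\rho^{\beta/2-1}$.**

The commutation relations and pull-through give, as forms,
$$W^-RW^+=\widehat M(H_f)+\iint a^*(k')\,G^-(k)R(H_f+\omega+\omega')G^+(k')\,a(k)\,dk\,dk',$$
where $\omega'=|k'|$ and $\widehat M(s)=\int G^-(k)R(s+\omega)G^+(k)\,dk$.

For the first term, use the resolvent identity
$$R(s+\omega)-R_0(\omega)=R(s+\omega)\big[z-\lambda_j-g^2(c-M)-e^{-\theta}s\big]R_0(\omega).$$
The bracket has norm at most $C(s+\rho)$. Also $\|G^-R(s+\omega)\|\le C\kappa u(\omega)$ by (11), and $\|R_0(\omega)G^+\|\le C\kappa(1+\omega)/\omega$ by (6). Hence $\|\widehat M(s)-M\|\le CL(s+\rho)$, which means that
$$\|\widehat M(H_f)-M\|_{+\to-}\le CL .$$

For the second term, (11) and the monotonicity of $u$ give
$$\|G^-(k)R(H_f+\omega+\omega')G^+(k')\|\le Cv(k)v(k'),\qquad v=\kappa\,u(\omega)^{1/2}.$$
By (2) with $m(s)=s$, its matrix element between $h$ and $f$ is at most
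$$C\int v(k')\|a(k')h\|\,dk'\int v(k)\|a(k)f\|\,dk\le CL\|h\|_+\|f\|_+ .$$

Finally, $S=0$ for Nelson, and $\|S\|_{+\to-}\le C\rho^{-1/2}$ for QED by (4). Step 2 now follows from (14).

**Step 3: invertibility.**

By Step 1, $1+X$ is invertible on $\mathcal H_+$. It is also invertible on $\mathcal Q$, since $(1+X)^{-1}=1-X(1+X)^{-1}$ and $X$ maps $\mathcal H_+$ into $\mathcal Q$. Dually, $1+Y$ is invertible on $\mathcal H_-$ and on $\mathcal Q^*$.

Put $\widetilde E=(1+Y)^{-1}E(1+X)^{-1}$, so that $\|\widetilde E\|_{+\to-}\le4\|E\|_{+\to-}$. Then (12) becomes
$$H_{g,\theta}-z=(1+Y)\,D\,(1-R\widetilde E)\,(1+X).\tag{15}$$
By (13), Step 2 and $\rho\ge g^2$,
$$\|R\widetilde E\|_{+\to+}\le Cg^\beta\,\frac\rho r\le C\Big(g^\beta+\frac b{b_1}\Big)\le\frac12$$
if $b_1$ is large and $g$ is small. Since $R\widetilde E$ maps $\mathcal H_+$ into $\mathcal Q$, the operator $1-R\widetilde E$ is invertible on $\mathcal Q$, just as $1+X$ is. Thus all four factors in (15) are invertible.

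**Step 4: the vacuum matrix element.**

The operator $R$ preserves the boson number. Hence $Y\Psi_\theta=0$, and vectors in the range of $X$ have no vacuum component. The outer factors in (15) therefore drop out:
$$F(z)=\langle\Psi_{\bar\theta},(1-R\widetilde E)^{-1}R\Psi_\theta\rangle
=\langle\psi_{\bar\theta},R(0)\psi_\theta\rangle+\langle\Psi_{\bar\theta},(1-R\widetilde E)^{-1}R\widetilde ER\,\Psi_\theta\rangle .$$
Let $r\ge g^2\operatorname{Im}Z$, so that $r\le\rho\le Cr$. Both $\|\Psi_\theta\|_-$ and $\|\Psi_{\bar\theta}\|_-$ are $O(\rho^{-1/2})$. By (13) and Step 2, the last term is $O(g^2r^{\beta/2-2})$.

By Lemma 1, $\psi_\theta$ differs by $O(g^2)$ from an eigenvector of $K$ with eigenvalue $\lambda'$. Since $\|R(0)\|\le C/r$ and $\lambda'-\lambda_*=O(g^4)$,
$$\langle\psi_{\bar\theta},R(0)\psi_\theta\rangle=\frac1{\lambda'-z}+O(g^2/r)=\frac1{\lambda_*-z}+O(g^2/r).$$
As $r\le1$ and $\beta\le2$, this proves (10). ∎

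## 4. Proof of the theorem

**(a)** By (C), the cone $\Gamma_\vartheta$ lies in the lower half-plane, and $r\ge g^2\operatorname{Im}Z$ whenever $\operatorname{Im}z\ge0$. For small $g$, Proposition 2 therefore applies on the closed half-disc $\{|z-\lambda_j|\le\delta,\ \operatorname{Im}z\ge0\}$. So $F$ is analytic near this half-disc, and (9) holds throughout its interior by analytic continuation.

By Stieltjes inversion, $\nu$ has density $\pi^{-1}\operatorname{Im}F(x)$ on $I=(\lambda_j-\delta,\lambda_j+\delta)$. Since $\operatorname{Im}\lambda_*=-g^2\operatorname{Im}Z$, estimate (10) gives
$$|\nu-\nu_*|(I)\le Cg^2\int_I|x-\lambda_*|^{\beta/2-2}\,dx\le C\tau(g).$$
The Cauchy tail satisfies $\nu_*(I^c)\le Cg^2$. Both measures have mass one, so
$$\nu(I^c)\le\nu_*(I^c)+|\nu-\nu_*|(I)\le C\tau(g).$$
This proves (a).

**(b)** Apply Proposition 2 at two angles $\vartheta$ and $2\vartheta<\theta_0$, both with $\eta=\vartheta/2$. The cones $\Gamma_\vartheta$ and $\Gamma_{2\vartheta}$ have the same apex $\lambda_*$ and are disjoint. So $\lambda_{j,g}$ lies outside at least one of them.

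By (R), for small $g$ it lies within $\delta$ of $\lambda_j$, and it is an eigenvalue of the dilated Hamiltonian at that angle. The eigenvector lies in $\operatorname{Dom}(H_0)\subset\mathcal Q$. The remaining condition for invertibility in Proposition 2 must therefore fail:
$$|\lambda_{j,g}-\lambda_*|<b_1g^{2+\beta}.$$

**(c)** For $t\ge0$ we have $\int e^{-itx}\,d\nu_*(x)=e^{-it\lambda_*}$. Hence (a) gives
$$\big|\langle\Psi,e^{-itH_g}\Psi\rangle-e^{-it\lambda_*}\big|\le C\tau(g).$$
By (b), for small $g$ the segment from $\lambda_*$ to $\lambda_{j,g}$ lies in $\{\operatorname{Im}\zeta\le-\frac12g^2\operatorname{Im}Z\}$. Therefore
$$\big|e^{-it\lambda_*}-e^{-it\lambda_{j,g}}\big|\le Cg^{2+\beta}\,t\,e^{-tg^2\operatorname{Im}Z/2}\le Cg^\beta\le C\tau(g).$$
Adding the two bounds proves (c). ∎

**Remark 1.** The Nelson bound in (c) is optimal up to the logarithm. Since $\|(H_g-\lambda_j)\Psi\|\le Cg$, the spectral theorem gives $|\langle\Psi,e^{-itH_g}\Psi\rangle|\ge1-Cg^2t^2$. On the other hand, $|e^{-it\lambda_{j,g}}|\le e^{-tg^2\operatorname{Im}Z/2}$. At a small fixed $t>0$, the two differ by at least a constant times $g^2$.

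**Remark 2.** Neither the invertibility statement in Proposition 2 nor part (b) uses (C). Hence, given (R), condition (C) is equivalent to the form used in [1]: $\operatorname{Im}\lambda_{j,g}\le-c_0g^2$ for some $c_0>0$ and all small $g$.
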